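\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{microtype}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pbar}{\bar\partial}

\begin{document}
\title[Finite Potential Energy by Comparison with Translates]
{Finite Potential Energy for Planar Ginzburg--Landau Solutions
by Comparison with Translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Wei, Yan, and Yang that
answers Brezis' Open Problem~2.5: if $u\colon\R^2\to\R^2$ is a smooth
solution of $-\Delta u=u(1-|u|^2)$ and $|u|\to1$ at infinity, then
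$h=1-|u|^2$ belongs to $L^2(\R^2)$. The earlier proofs go through decay
estimates for the phase gradient. Here the phase is eliminated by means of
the Hopf differential. Integration by parts then bounds $h(\cdot+a)-h$ in
$L^2$, uniformly in $a\in\R^2$, and the theorem follows on letting
$|a|\to\infty$. The only elliptic theory needed is the interior gradient
bound for Poisson's equation.
\end{abstract}

\maketitle

\section{Introduction}

In the Ginzburg--Landau model without magnetic field, a planar state is a
complex-valued function whose modulus is close to one away from small vortex
cores; see Bethuel, Brezis, and H\'elein \cite{BBH}. Magnifying a core leads
to the equation
\begin{equation}\label{eq:GL}
 -\Delta u=u(1-|u|^2)\quad\text{in }\R^2,
 \qquad u\colon\R^2\to\R^2\simeq\CC,
\end{equation}
together with the condition
\begin{equation}\label{eq:limit}
 |u(x)|\to1\qquad\text{as }|x|\to\infty.
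\end{equation}
Such a map has a degree $d\in\mathbb Z$ on large circles. When $d\neq0$ its
Dirichlet integral diverges, and one works instead with the potential energy
\[
 \mathcal P(u):=\int_{\R^2}(1-|u|^2)^2\dd x.
\]

The classical theory assumes that $\mathcal P(u)<\infty$. Under this
hypothesis, Brezis, Merle, and Rivi\`ere \cite{BMR} showed that
$\mathcal P(u)=2\pi d^2$, Shafrir \cite{Shafrir} described $u$ at infinity,
and Mironescu \cite{Mironescu} proved radial symmetry when $|d|=1$. Sandier
\cite{Sandier} verified the hypothesis for local minimizers. Whether it
follows from \eqref{eq:GL} and \eqref{eq:limit} alone was asked in
\cite[Problem~2]{BMR} and again in \cite[Open Problem~2.5]{Brezis}. Chen,
Wei, Yan, and Yang \cite[Theorem~1.1]{CWYY} showed that it does. The purpose
of this paper is to give an elementary proof of their result.

\begin{theorem}\label{thm:main}
If $u\in C^\infty(\R^2;\R^2)$ satisfies \eqref{eq:GL} and \eqref{eq:limit},
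then
\[
 \int_{\R^2}(1-|u|^2)^2\dd x<\infty.
\]
\end{theorem}

We know of two earlier proofs. Both begin with a coercivity estimate for the
linearized equation in an exterior domain, and both go on to show that the
phase gradient lies in $L^4$. In \cite{CWYY} this is done with a variational
comparison field, Kelvin inversion, and the De Giorgi--Nash--Moser and
Schauder theories. Lin, Yang, Yang, Yuan, and Zhang \cite{LYYYZ} apply Kelvin
inversion to the linearized system, remove the resulting singularity, and
combine a Morrey-type decay estimate with a Gagliardo--Nirenberg inequality.
The proof below needs none of these steps, and at no point does it establish
a rate of decay. Its analytic content is the following linear estimate, in
which $\partial$ and $\pbar$ are the usual complex derivatives.

\begin{theorem}\label{thm:linear}
Let $v\in C^\infty(\R^2;\R)$ and $F\in C^\infty(\R^2;\CC)$ be bounded, and
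put $m:=(v^2+|\nabla v|^2)^{1/2}$. Suppose that, for some nonnegative
$g\in L^2(\R^2)$,
\begin{equation}\label{eq:linear-hyp}
 \bigl|v-\tfrac12\Delta v\bigr|\leq|\partial F|+\tfrac18m+g,
 \qquad
 |\pbar F|\leq\tfrac18m+g
 \qquad\text{in }\R^2.
\end{equation}
Then $\|m\|_{L^2(\R^2)}\leq8\|g\|_{L^2(\R^2)}$.
\end{theorem}

\noindent{\bf Remark}: The bounds on $v$ and $F$ do not appear in the
conclusion. Nevertheless, the boundedness of $F$ cannot be dropped, as the
example $v=1$, $F=x_1+ix_2$, $g=0$ shows.
\medskip

To see how this estimate applies, set $h:=1-|u|^2$. The Hopf differential of
$u$ has the form $\partial G$, where $\pbar G=\frac12h^2$. Far from the
origin, the modulus of the Hopf differential equals $h-\frac12\Delta h$, up
to terms quadratic in $(h,\nabla h)$. Thus the pair $(h,G)$ has the structure
\eqref{eq:linear-hyp}. The obstacle is that $G$ is only known to be
Lipschitz. We therefore pass to the differences
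\[
 v=h(\cdot+a)-h,\qquad F=G(\cdot+a)-G.
\]
These are bounded, and they satisfy \eqref{eq:linear-hyp} with $g$ a fixed
multiple of the indicator function of two disks of fixed radius. Hence
$\|v\|_{L^2}$ is bounded independently of $a$, while $v\to-h$ pointwise as
$|a|\to\infty$.

The individual tools are classical. The Hopf differential was used for the
Ginzburg--Landau equation in \cite[Chapter~VII]{BBH}, and $G$ is essentially
the gradient of the stress function of Smyrnelis
\cite[Section~4]{Smyrnelis}. The identity
$\|\partial\phi\|_{L^2}=\|\pbar\phi\|_{L^2}$ is the isometry property of the
Beurling transform \cite[Chapter~V]{Ahlfors}. Liu and Zhao
\cite[Section~3]{LiuZhao} have applied this isometry to the Hopf differential
of an entire solution, using decay that they derive from
Theorem~\ref{thm:main}. Subtracting a translate goes back to Nirenberg's
method of difference quotients \cite{Nirenberg}, and its infinitesimal form
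is the use of the fields $\partial_ju$ in \cite{CWYY,LYYYZ}. What we add is
the observation that, in the unknowns $(h,G)$, the difference estimate is
uniform for \emph{large} translations, and that this alone proves the
theorem.

Section~\ref{sec:linear} contains the proof of Theorem~\ref{thm:linear}. In
Section~\ref{sec:GL} we verify its hypotheses for the differences above and
deduce Theorem~\ref{thm:main}.

\bigskip
\noindent\textbf{Notation}: We write $z=x_1+ix_2$,
$\partial=\frac12(\partial_1-i\partial_2)$, and
$\pbar=\frac12(\partial_1+i\partial_2)$. Thus $\Delta=4\partial\pbar$, and
$|\partial f|=|\pbar f|=\frac12|\nabla f|$ when $f$ is real. Integrals
without a domain are over $\R^2$, the norm of $L^q(\R^2)$ is $\|\cdot\|_q$,
and $B_r(x):=\{y\in\R^2:|y-x|<r\}$.

\section{A linear estimate}\label{sec:linear}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $\eta\in C_c^\infty(\R^2;[0,1])$ and set $X:=\|\eta m\|_2<\infty$.
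Integrating by parts, we find
\[
 \int\eta^2\bigl(v^2+\tfrac12|\nabla v|^2\bigr)\dd x
 =\int\eta^2v\bigl(v-\tfrac12\Delta v\bigr)\dd x
  -\int\eta v\,\nabla\eta\cdot\nabla v\dd x.
\]
The left side is at least $\frac12X^2$. By the Cauchy--Schwarz inequality,
the right side is at most
$X\|\eta(v-\frac12\Delta v)\|_2+X\|v\nabla\eta\|_2$. The first inequality in
\eqref{eq:linear-hyp} therefore gives
\begin{equation}\label{eq:v-estimate}
 \tfrac12X\leq\|\eta\,\partial F\|_2+\tfrac18X+\|g\|_2+\|v\nabla\eta\|_2.
\end{equation}

For $\phi\in C_c^\infty(\R^2;\CC)$, integration by parts also shows that
\[
 \int|\partial\phi|^2\dd x
 =-\frac14\int\bar\phi\,\Delta\phi\dd x
 =\int|\pbar\phi|^2\dd x.
\]
Take $\phi=\eta F$. Since $|\partial\eta|=|\pbar\eta|=\frac12|\nabla\eta|$,
the product rule and the second inequality in \eqref{eq:linear-hyp} yield
\begin{equation}\label{eq:F-estimate}
 \|\eta\,\partial F\|_2
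 \leq\|\eta\,\pbar F\|_2+\|F\nabla\eta\|_2
 \leq\tfrac18X+\|g\|_2+\|F\nabla\eta\|_2.
\end{equation}
Inserting \eqref{eq:F-estimate} into \eqref{eq:v-estimate} and absorbing
$\frac14X$, we obtain
\begin{equation}\label{eq:cutoff-estimate}
 \|\eta m\|_2\leq8\|g\|_2
 +4\bigl(\|v\|_\infty+\|F\|_\infty\bigr)\|\nabla\eta\|_2.
\end{equation}

The standard logarithmic cutoff removes the last term. Fix
$\theta\in C^\infty(\R;[0,1])$ with $\theta=1$ on $(-\infty,1]$ and
$\theta=0$ on $[2,\infty)$. For $R>1$, let
$\eta_R(x):=\theta(\log|x|/\log R)$, with $\eta_R(0):=1$. Then
$\eta_R\in C_c^\infty(\R^2)$, $\eta_R=1$ on $B_R(0)$, and
\[
 \|\nabla\eta_R\|_2^2=\frac{2\pi}{\log R}\int_1^2\theta'(t)^2\dd t.
\]
Taking $\eta=\eta_R$ in \eqref{eq:cutoff-estimate} and letting $R\to\infty$
gives $\|m\|_2\leq8\|g\|_2$.
\end{proof}

\section{The Ginzburg--Landau equation}\label{sec:GL}

From now on, $u\in C^\infty(\R^2;\CC)$ satisfies \eqref{eq:GL} and
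\eqref{eq:limit}. Define
\[
 h:=1-|u|^2,
 \qquad
 \omega:=4(\partial u)(\partial\bar u),
 \qquad
 p:=\frac{(\partial h)^2}{1-h}.
\]
The function $h$ and the Hopf differential $\omega$ are smooth on $\R^2$,
while $p$ is defined where $u\neq0$.

\subsection{Pointwise identities and bounds}

\begin{lemma}\label{lem:identities}
We have
\begin{align}
 h-\tfrac12\Delta h&=h^2+|\nabla u|^2
 &&\text{in }\R^2,\label{eq:h}\\
 \pbar\omega&=\tfrac12\partial(h^2)
 &&\text{in }\R^2,\label{eq:hopf}\\
 |\nabla u|^2&=|p|+|\omega-p|
 &&\text{in }\{u\neq0\}.\label{eq:no-phase}
\end{align}
\end{lemma}

\begin{proof}
Since $\Delta u=-hu$, we have
$-\frac12\Delta h=\frac12\Delta|u|^2=|\nabla u|^2-h(1-h)$, which is
\eqref{eq:h}. Likewise,
\[
 \pbar\omega
 =\Delta u\,\partial\bar u+\partial u\,\Delta\bar u
 =-h\,\partial(u\bar u)=h\,\partial h,
\]
which is \eqref{eq:hopf}. Near a point where $u\neq0$, write
$u=\rho e^{i\varphi}$ with $\rho>0$ and $\varphi$ real. Then $h=1-\rho^2$,
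so $p=4(\partial\rho)^2$, and
\[
 \omega
 =4(\partial\rho+i\rho\,\partial\varphi)
   (\partial\rho-i\rho\,\partial\varphi)
 =p+4\rho^2(\partial\varphi)^2.
\]
Hence $|p|+|\omega-p|=|\nabla\rho|^2+\rho^2|\nabla\varphi|^2=|\nabla u|^2$.
\end{proof}

\begin{lemma}\label{lem:bounds}
The functions $h$, $\nabla u$, and $\omega$ are bounded, and
$\nabla h(x)\to0$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
The interior gradient bound for Poisson's equation \cite[Section~3.4]{GT}
states that, for $f\in C^2(\R^2)$, $x\in\R^2$, and $r>0$,
\begin{equation}\label{eq:gradient}
 |\nabla f(x)|\leq\frac Cr\sup_{B_r(x)}|f|+Cr\sup_{B_r(x)}|\Delta f|,
\end{equation}
where $C$ is an absolute constant. By \eqref{eq:limit}, $u$ is bounded, and
hence so are $h$ and $\Delta u=-hu$. Applying \eqref{eq:gradient} with $r=1$
to the components of $u$, we see that $\nabla u$ is bounded. Thus $\omega$ is
bounded, and so is $\Delta h$ by \eqref{eq:h}. Since $h\to0$ at infinity,
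\eqref{eq:gradient} gives
$\limsup_{|x|\to\infty}|\nabla h(x)|\leq Cr\|\Delta h\|_\infty$ for every
$r>0$. Now let $r\to0$.
\end{proof}

\subsection{Square-integrability of differences}

Set $\varepsilon:=1/48$. By \eqref{eq:limit} and Lemma~\ref{lem:bounds}, we
can fix $M,R_0>0$ such that
\begin{equation}\label{eq:constants}
 h^2+|\nabla u|^2\leq M\quad\text{in }\R^2,
 \qquad
 |h|,\,|\nabla h|\leq\varepsilon\quad\text{in }\R^2\setminus B_{R_0}(0).
\end{equation}

\begin{proposition}\label{prop:differences}
For every $a\in\R^2$,
\[
 \int|h(x+a)-h(x)|^2\dd x\leq128\pi M^2R_0^2.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:hopf}, the one-form $\omega\dd z+\frac12h^2\dd\bar z$ is closed
on $\R^2$. Hence there is $G\in C^\infty(\R^2;\CC)$ with $\partial G=\omega$
and $\pbar G=\frac12h^2$. By Lemma~\ref{lem:bounds}, $G$ is Lipschitz. Fix
$a$, write $\delta f:=f(\cdot+a)-f$, and set
\[
 v:=\delta h,\qquad F:=\delta G,\qquad
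 K:=B_{R_0}(0)\cup B_{R_0}(-a).
\]
Then $v$ and $F$ are smooth and bounded. The definition of $G$ and
\eqref{eq:h} give
\begin{equation}\label{eq:system}
 \partial F=\delta\omega,
 \qquad
 \pbar F=\tfrac12\delta(h^2),
 \qquad
 v-\tfrac12\Delta v=\delta\bigl(h^2+|\nabla u|^2\bigr).
\end{equation}
We claim that \eqref{eq:linear-hyp} holds with $g:=M\mathbf 1_K$ and
$m=(v^2+|\nabla v|^2)^{1/2}$. On $K$ this is immediate, because each of
$\pbar F$ and $v-\frac12\Delta v$ is a difference of two numbers in $[0,M]$.

Let $x\notin K$. At both $x$ and $x+a$, the pair $(h,\partial h)$ lies in the
convex set
\[
 \bigl\{(s,q)\in\R\times\CC:
 |s|\leq\varepsilon,\ |q|\leq\varepsilon/2\bigr\}.
\]
In particular, $u$ does not vanish at either point. On this set, the
derivatives of $q^2/(1-s)$ with respect to $s$ and $q$ have modulus at most
$\varepsilon^2$ and $2\varepsilon$, respectively. Therefore, at $x$,
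\[
 |\delta p|\leq\varepsilon^2|v|+2\varepsilon|\partial v|\leq2\varepsilon m,
 \qquad
 |\delta(h^2)|\leq2\varepsilon|v|\leq2\varepsilon m.
\]
It follows from \eqref{eq:system} that
$|\pbar F|\leq\varepsilon m\leq\frac18m$. Moreover, by \eqref{eq:system},
\eqref{eq:no-phase}, and the triangle inequality,
\begin{align*}
 \bigl|v-\tfrac12\Delta v\bigr|
 &=\bigl|\delta\bigl(h^2+|p|+|\omega-p|\bigr)\bigr|\\
 &\leq|\delta\omega|+|\delta(h^2)|+2|\delta p|
 \leq|\partial F|+6\varepsilon m.
\end{align*}
Since $6\varepsilon=\frac18$, the claim is proved. The area of $K$ is at most
$2\pi R_0^2$, so Theorem~\ref{thm:linear} gives
$\|v\|_2^2\leq64\|g\|_2^2\leq128\pi M^2R_0^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Take $a_n=(n,0)$. By \eqref{eq:limit}, $h(x+a_n)\to0$ for every $x$. Fatou's
lemma and Proposition~\ref{prop:differences} give
\[
 \int h^2\dd x
 \leq\liminf_{n\to\infty}\int|h(x+a_n)-h(x)|^2\dd x
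 \leq128\pi M^2R_0^2<\infty.\qedhere
\]
\end{proof}

\begin{remark}
The bound is explicit in the constants of \eqref{eq:constants}. Since
$\mathcal P(u)$ is finite, \cite[Theorem~1 and Remark~1.1]{BMR} gives
$\mathcal P(u)=2\pi d^2$, where $d$ is the degree of $u$ at infinity.
Consequently, $|d|\leq8MR_0$.
\end{remark}

\end{document}
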